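\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\scal}{scal}

\title{The Gromov--Hausdorff Space of Riemannian Metrics\\ Determines the Manifold}
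\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cR(M)$ be the moduli space of Riemannian metrics on a closed manifold $M$ of dimension at least two, equipped with the Gromov--Hausdorff distance.
We prove that $\cR(M)$ has trivial isometry group, and that $\cR(M)$ and $\cR(N)$ are isometric if and only if $M$ and $N$ are diffeomorphic.
Both statements follow from a general rigidity theorem, which also covers conformal classes, metrics of positive scalar curvature, real trees, CAT(0) spaces, and the space of all compact geodesic spaces.
We further prove that, in dimension at least three, the completion of $\cR(M)$ contains an isometric copy of every compact metric space.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\M$ be the Gromov--Hausdorff space, whose points are the isometry classes of nonempty compact metric spaces, and let $\cG\subseteq\M$ consist of the geodesic spaces. The Riemannian metrics on a closed manifold $M$, taken modulo diffeomorphisms, form a subspace $\cR(M)$ of $\cG$. The aim of this paper is to find all isometries between subspaces of this kind. We show that the Gromov--Hausdorff distances alone determine the smooth manifold $M$ and every metric on it.

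As a target for isometric embeddings, $\M$ is very flexible. It contains every finite metric space \cite{IIT}. Fukano proved that it contains every compact metric space \cite[Theorem~1.1]{Fukano}, and then characterized its bounded subspaces \cite[Theorem~1.1]{FukanoBounded}. As a whole, however, $\M$ is rigid. Its isometry group is trivial, by a theorem of Lowther for which Ivanov and Tuzhilin gave a complete proof \cite{ITisom}. All these arguments are built on finite or totally disconnected spaces. They do not apply to $\cG$ or $\cR(M)$, whose elements are connected. We prove both rigidity and compact universality in the geodesic setting.

A subset of $\cG$ is called \emph{admissible} if its closure contains the one-point space and is stable under attaching a segment by one of its endpoints; see Definition~\ref{def:admissible}. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
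Let $\cA,\cB\subseteq\cG$ be admissible, and let $\Phi:(\cA,\dGH)\to(\cB,\dGH)$ be a surjective isometry. Then $\cA=\cB$, and $\Phi(X)=X$ for every $X\in\cA$.
\end{theorem}

Some hypothesis on $\cA$ and $\cB$ is necessary, since the rescalings of any space of positive diameter form a ray. For a conformal class $c$ on $M$, let $\cR(M,c)\subseteq\cR(M)$ be the subset represented by metrics in $c$. Let $\cR^+(M)$ be the subset represented by metrics of positive scalar curvature.

\begin{corollary}\label{cor:main}
Let $M,N$ be closed connected smooth manifolds of dimension at least two.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\cR(M)$ and $\cR(N)$ are isometric if and only if $M$ and $N$ are diffeomorphic.
\item $\cR(M,c)$ and $\cR(N,c')$ are isometric if and only if $(M,c)$ and $(N,c')$ are conformally diffeomorphic.
\item Suppose that $M,N$ have dimension at least three and admit positive scalar curvature. Then $\cR^+(M)$ and $\cR^+(N)$ are isometric if and only if $M$ and $N$ are diffeomorphic.
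\item The spaces in \textup{(i)--(iii)} and their completions have trivial isometry group. So do $\cG$, the space of compact real trees, and the space of compact \textup{CAT(0)} spaces.
\end{enumerate}
\end{corollary}

In particular, the metric space $\cR(M)$ distinguishes exotic spheres. Corollary~\ref{cor:main} is an analogue of Royden's theorem on the Teichm\"uller metric \cite{Royden}. The closest result for spaces of Riemannian metrics is due to Lenze \cite{Lenze}, who recovered $M$ from the Ebin metric on the space of metric tensors, before passing to the quotient by diffeomorphisms.

Our second theorem strengthens \cite[Theorem~1.1]{Fukano}. It shows that the completions of the spaces $\cR(M)$ in dimension at least three all have the same compact subspaces.

\begin{theorem}\label{thm:universal}
Every compact metric space embeds isometrically into the subspace of $\cG$ formed by compact convex subsets of Banach spaces. Consequently, it embeds isometrically into the completion of $\cR(M)$ for every closed connected smooth manifold $M$ of dimension at least three.
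\end{theorem}

Section~\ref{sec:prelim} contains definitions and known facts. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:universal} in Section~\ref{sec:universal}.

\section{Preliminaries}\label{sec:prelim}

Metric spaces are nonempty, and we identify a compact metric space with its isometry class.

\begin{definition}
A subset of a metric space $X$ is \emph{$\eps$-dense} if every point of $X$ is at distance at most $\eps$ from some point of it. It is \emph{$L$-separated} if its distinct points are at distance at least $L$. We put $\rad X=\inf_{z\in X}\sup_{x\in X}d(z,x)$, and write $|X|$ for the one-dimensional Hausdorff measure of $X$.
\end{definition}

\begin{definition}
A \emph{correspondence} is a relation $R\subseteq X\times Y$ that projects onto both factors. Its \emph{distortion} $\dis R$ is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$. For compact $X,Y$, set
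\[
 D(X,Y)=\inf_R\dis R=2\dGH(X,Y).
\]
\end{definition}

The last equality is \cite[Theorem~7.3.25]{BBI}. The space $\M$ is complete and $\cG$ is closed in it. The functions $\diam$ and $\rad$ are $1$-Lipschitz for $D$, and $\diam X$ is the $D$-distance from $X$ to the one-point space.

\begin{definition}\label{def:admissible}
For $X\in\cG$, $p\in X$ and $\ell\ge0$, let $X\vee_p[0,\ell]$ be the geodesic space obtained by gluing $0\in[0,\ell]$ to $p$. The point $\ell$ is the \emph{tip} of the attached segment. A set $\cA\subseteq\cG$ is \emph{admissible} if its closure contains the one-point space and all spaces $X\vee_p[0,\ell]$ with $X\in\cA$.
\end{definition}

If $(p,q)$ belongs to a correspondence $R\subseteq X\times Y$, then $D(X\vee_p[0,\ell],Y\vee_q[0,\ell])\le\dis R$. Hence the closure of an admissible set is admissible.

\begin{definition}
The \emph{loss} of a nonempty relation $R\subseteq X\times Y$ is
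\[
 \sup\{d_X(x,x')-d_Y(y,y'):(x,y),(x',y')\in R\}\ge0.
\]
For compact $X,Y$, let $\sigma(X,Y)$ be the infimum of the losses of all maps $X\to Y$, continuous or not. Let $\rho(X,Y)$ be the infimum of the losses of all correspondences. We write $X\preceq Y$ if $\sigma(X,Y)=0$.
\end{definition}

One-sided comparisons of this kind are standard; see \cite{Petrunin}.

\begin{lemma}\label{lem:loss}
The following hold for compact metric spaces.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\sigma\le\rho\le D$, and both $\sigma$ and $\rho$ satisfy the triangle inequality.
\item The infimum defining $\sigma$ is attained. If $X\preceq Y$, then $|X|\le|Y|$. If $X\preceq Y\preceq X$, then $X=Y$.
\item If a $1$-Lipschitz map $g:Y\to X$ has $\eps$-dense image, then $\rho(X,Y)\le2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every correspondence contains a map, and loss is subadditive under composition. This gives (a). Loss is lower semicontinuous on the compact product $Y^X$, so it attains its infimum. A map of loss zero has a $1$-Lipschitz inverse on its image, which gives $|X|\le|Y|$. A self-map of loss zero of a compact space is a surjective isometry \cite[Theorems~1.6.14 and~1.6.15]{BBI}, which gives the last part of (b). For (c), use the correspondence $\{(x,y):d(x,g(y))\le\eps\}$.
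\end{proof}

\begin{definition}
A \emph{real tree} is a geodesic space without simple closed curves. A \emph{finite tree} is a real tree that is a finite union of segments, possibly a point. Its set of leaves is denoted by $\partial T$, and their number by $\nu(T)$; a point has no leaves. If $\nu(T)\ge3$, a \emph{leg} is the segment from a leaf to the nearest branch point. For $n\ge2$, the \emph{star} $\Sigma_n(L)$ consists of $n$ segments of length $L/2$ with a common endpoint.

For $0\le t\le\diam T$, the \emph{trimming} $T_t$ is the set of midpoints of segments of length $t$ in $T$. For $t\ge0$, the tree $T^t$ is obtained by attaching a segment of length $t/2$ at every leaf.
\end{definition}

A closed admissible set contains every finite tree. Trimming is a standard operation \cite{EPW}, under which every leaf retreats at speed $1/2$. We use the following elementary facts for a finite tree $T$ that is not a point.
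\begin{enumerate}[label=\textup{(T\arabic*)},nosep]
\item $T_t$ is a finite tree and is $t/2$-dense in $T$. It lies in every closed connected subset that comes within distance $t/2$ of each leaf. Also, $(T^t)_s=T^{t-s}$ for $s\le t$.
\item The number $\nu(T_s)$ is nonincreasing in $s$, and $|T_t|=|T|-\frac12\int_0^t\nu(T_s)\,ds$. For a subtree $S$ and $s\le\diam S$, one has $\nu(S_s)\le\nu(T_s)$.
\item Suppose that $\nu(T)\ge3$ and that the shortest leg has length $a$. For $t\le2a$, the tree $T_t$ is obtained by shortening each leg by $t/2$. The least $t$ with $\nu(T_t)<\nu(T)$ is $2a$.
\item $T$ is injective: a $1$-Lipschitz map from a subset of a metric space into $T$ has a $1$-Lipschitz extension to the whole space \cite{Lang}.
\end{enumerate}

\begin{proposition}[Eilenberg inequality {\cite[2.10.25]{Federer}}]\label{prop:eilenberg}
If $X$ is a compact metric space, $A\subseteq X$, and $f:X\to\mathbb R$ is $1$-Lipschitz, then $\int^*\#(A\cap f^{-1}(r))\,dr\le|A|$.
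\end{proposition}

The next result is needed only for the second sentence of Theorem~\ref{thm:universal}.

\begin{theorem}[Ferry--Okun \cite{FO}; see also {\cite[Section~1]{Dott}}]\label{thm:FO}
Let $M$ be a closed connected smooth manifold of dimension at least three. Every simply connected compact ANR with a geodesic metric lies in the closure of $\cR(M)$.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:proof}

We first recover a one-sided distance from $D$ by comparing distances to faraway spaces. We then prove that finite trees are fixed, and finally use trees to identify an arbitrary geodesic space. The study of isometries through distance functions at infinity has precedents in \cite{Walsh} and in the use of large test spaces in \cite{ITisom}.

For a closed admissible set $\cA$ and $X,Y\in\cA$, define
\[
 \omega_{\cA}(X,Y)=\max\Bigl\{0,\ \limsup_{Z\in\cA,\ D(Z,X)\to\infty}\bigl(D(Z,Y)-D(Z,X)\bigr)\Bigr\}.
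\]
This function depends only on the metric space $(\cA,D)$. We omit the subscript when $\cA$ is clear.

\begin{lemma}\label{lem:omega}
On a closed admissible set, $\sigma\le\omega\le\rho$.
\end{lemma}

\begin{proof}
If $\diam Z\ge2\diam Y$, every correspondence in $Z\times Y$ has loss at least $\diam Y$, so its loss equals its distortion. Hence
\[
 D(Z,Y)=\rho(Z,Y)\le D(Z,X)+\rho(X,Y),
\]
which proves $\omega\le\rho$.

For the other inequality, assume $\sigma(X,Y)>2\eps>0$, and let $F\subseteq X$ be finite and $\eps$-dense. Then $\sigma(F,Y)\ge\sigma(X,Y)-2\eps>0$. Form $Z_L\in\cA$ by attaching a segment of length $L$ at each point of $F$. The projection onto $X$ shows that $D(Z_L,X)\le2L$. A map $Z_L\to Y$, restricted to the tips, induces a map $F\to Y$. The latter loses at least $\sigma(F,Y)$ on some pair of distinct points, and the two corresponding tips are farther apart by $2L$. Thus $D(Z_L,Y)\ge2L+\sigma(F,Y)$. Let $L\to\infty$ and then $\eps\to0$.
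\end{proof}

When the first argument is a tree, the three quantities coincide.

\begin{lemma}\label{lem:tree}
Let $T$ be a finite tree that is not a point, let $Y\in\cG$, and let $0\le t\le\diam T$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\sigma(\partial T,Y)\le t$.
\item There is a $1$-Lipschitz map of $Y$ onto $T_t$.
\item $\rho(T,Y)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:\partial T\to Y$ have loss at most $t$. For each leaf $a$, attach to $Y$ a segment of length $t/2$ at $f(a)$, and send its tip to $a$. This map on the tips is $1$-Lipschitz, so it has a $1$-Lipschitz extension $g$ by (T4). The set $g(Y)$ is compact, connected, and within $t/2$ of each leaf. It contains $T_t$ by (T1), and composing with the nearest-point retraction onto $T_t$ gives (b).

If (b) holds, Lemma~\ref{lem:loss} gives $\rho(T,Y)\le\rho(T,T_t)+\rho(T_t,Y)\le t$. Finally, (c) implies (a) because $\sigma(\partial T,Y)\le\sigma(T,Y)\le\rho(T,Y)$.
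\end{proof}

Thus, for $Y$ in a closed admissible set,
\begin{equation}\label{eq:equal}
 \sigma(\partial T,Y)=\sigma(T,Y)=\omega(T,Y)=\rho(T,Y).
\end{equation}
In particular, $\Sigma_n(L)\preceq Y$ if and only if $Y$ contains an $L$-separated set of $n$ points. Applying the lemma to both $T$ and $T_t$ also gives
\begin{equation}\label{eq:trim}
 \omega(T,Y)\le t\iff\omega(T_t,Y)=0\iff T_t\preceq Y.
\end{equation}
When $T_t$ is a point, all three conditions hold trivially.

From now until the end of the proof of Theorem~\ref{thm:main}, $\Phi:\cA\to\cB$ is a surjective isometry between closed admissible sets. It preserves $\omega$. Every statement proved for $\Phi$ applies equally to $\Phi^{-1}$.

\begin{lemma}\label{lem:transfer}
Let $T$ be a finite tree.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $T\preceq\Phi(T)$ and $T\preceq\Phi^{-1}(T)$, then $\Phi(T)=T$.
\item $\Phi$ fixes the point and all segments, and preserves diameters.
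\item For $Y\in\cB$ and $t\le\diam T$, one has $\omega(\Phi(T),Y)\le t$ if and only if $\omega(\Phi(T_t),Y)=0$. If $\Phi(T)$ is a finite tree, then $\Phi(T_t)=\Phi(T)_t$.
\item Suppose that $\Phi(T)=T$ and $X\in\cA$. Then $T\preceq X$ if and only if $T\preceq\Phi(X)$. If $X$ is a $1$-Lipschitz image of $T$, then $\Phi(X)\preceq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), \eqref{eq:trim} gives $\omega(T,\Phi^{-1}(T))=0$. Hence $\omega(\Phi(T),T)=0$, and $\Phi(T)\preceq T\preceq\Phi(T)$. By (a) the point is fixed, so diameters are preserved. A geodesic space of diameter $L$ contains a segment of length $L$, so (a) also shows that segments are fixed.

The first part of (c) is \eqref{eq:trim} transported by $\Phi$. If $\Phi(T)$ is a finite tree, it follows that $\omega(\Phi(T_t),\cdot)$ and $\omega(\Phi(T)_t,\cdot)$ have the same zero set. Therefore $\Phi(T_t)\preceq\Phi(T)_t\preceq\Phi(T_t)$. The first part of (d) follows from \eqref{eq:trim}. For the second, $\sigma(\Phi(X),T)\le\omega(\Phi(X),T)=\omega(X,T)\le\rho(X,T)=0$.
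\end{proof}

The next lemma produces cut points in spaces of small total length.

\begin{lemma}\label{lem:cut}
Let $G\in\cG$ contain an $L$-separated set $\{v_1,\ldots,v_k\}$ with $k\ge2$. Let $E_i$ be the set of $r\in(0,L/2)$ for which the sphere $\{x:d(v_i,x)=r\}$ has more than one point. Then
\[
 \sum_{i=1}^k|E_i|\le|G|-kL/2.
\]
\end{lemma}

\begin{proof}
Each $E_i$ is an $F_\sigma$ set. The open balls of radius $L/2$ about the $v_i$ are disjoint, and all the spheres in question are nonempty. By Proposition~\ref{prop:eilenberg}, the $i$th ball has measure at least $L/2+|E_i|$.
\end{proof}

We show by induction on the number of leaves that $\Phi$ fixes all finite trees. In the following three lemmas, $n\ge3$, and we assume that
\begin{equation}\label{eq:IH}
 \Phi(T)=T\quad\text{for every finite tree $T$ with $\nu(T)<n$.}
\end{equation}
The same assumption then holds for $\Phi^{-1}$.

\begin{lemma}\label{lem:stars}
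Under \eqref{eq:IH}, $\Phi(\Sigma_n(h))=\Sigma_n(h)$ for every $h>0$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq:radius}
 \rad\Phi(\Sigma_n(L))\le7L/8\qquad(L>0).
\end{equation}
For $0<a\le L/2$, let $P_a$ be $\Sigma_{n-1}(L)$ with a segment of length $a$ attached at the center, and put $G=\Phi(P_a)$. The tree obtained by lengthening one arm of $\Sigma_{n-1}(L)$ by $2a$ maps onto $P_a$ by a $1$-Lipschitz map, the additional length running up and down the attached segment. By \eqref{eq:IH} and Lemma~\ref{lem:transfer},
\[
 \diam G=L,\qquad |G|\le(n-1)L/2+2a,
\]
and $G$ contains points $v_1,\ldots,v_{n-1}$ at mutual distance $L$.

Suppose $n\ge4$, and take $a=L/2$, so that $P_a=\Sigma_n(L)$. Lemma~\ref{lem:cut} gives an $i$ with $|E_i|\le L/3$. Hence, for some $r\in(L/8,L/2)$, the sphere of radius $r$ about $v_i$ is a single point $z$. If $d(v_i,x)\ge r$, a geodesic from $v_i$ to $x$ passes through $z$, so $d(z,x)\le L-r$. If $d(v_i,x)<r$ and $j\ne i$, a geodesic from $x$ to $v_j$ passes through $z$, so $d(z,x)\le L-d(z,v_j)\le r$. This proves \eqref{eq:radius} for $n\ge4$.

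Suppose $n=3$, and take $a=L/8$. Let $J$ be a geodesic from $v_1$ to $v_2$, with midpoint $m$. Then $|G\setminus J|\le L/4$. Assume that $d(m,x)>L/2$ for some $x$. For $i=1,2$, let $x_i$ be the first point of $J$ on a geodesic from $x$ to $v_i$. Then $d(x,x_i)\le L/4$, so $d(m,x_i)>L/4$ and $d(x_1,x_2)\le L/2$. Thus $x_1,x_2$ lie in the same half of $J$, say the half containing $v_2$. But then
\[
 d(x,v_1)=d(x,x_1)+d(x_1,m)+L/2>L,
\]
which is impossible. Hence $\rad G\le L/2$. Since $D(\Sigma_3(L),P_a)\le3L/8$, we obtain \eqref{eq:radius} for $n=3$.

Now fix $h>0$, and put $L=8nh$ and $Z=\Phi(\Sigma_n(L))$. Visiting the leaves in turn shows that $\Sigma_n(L)$ is a $1$-Lipschitz image of $[0,(n-1)L]$. By Lemma~\ref{lem:transfer}, there is a map of loss zero from $Z$ to this interval. Cutting the interval into $n$ equal pieces partitions $Z$ into possibly empty sets $Z_1,\ldots,Z_n$ of diameter at most $(1-1/n)L\le L-h$. By \eqref{eq:radius}, some $z\in Z$ is within $L-h$ of every point. If $w_1,\ldots,w_n$ are the leaves of $\Sigma_n(h)$, then
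\[
 \bigl(\{z\}\times\Sigma_n(h)\bigr)\cup\bigcup_{i=1}^n\bigl(Z_i\times\{w_i\}\bigr)
\]
is a correspondence of loss at most $L-h$. Therefore
\[
 \omega\bigl(\Sigma_n(L),\Phi^{-1}(\Sigma_n(h))\bigr)=\omega(Z,\Sigma_n(h))\le L-h.
\]
Since $\Sigma_n(L)_{L-h}=\Sigma_n(h)$, \eqref{eq:trim} gives $\Sigma_n(h)\preceq\Phi^{-1}(\Sigma_n(h))$. The same argument applies with $\Phi$ and $\Phi^{-1}$ interchanged, and Lemma~\ref{lem:transfer}(a) completes the proof.
\end{proof}

We next exclude cycles by comparing growth rates of total length.

\begin{lemma}\label{lem:trees-to-trees}
Under \eqref{eq:IH}, if $T$ is a finite tree with $n$ leaves, then so is $\Phi(T)$.
\end{lemma}

\begin{proof}
Put $c=\diam T$, $G(t)=\Phi(T^t)$ and $\lambda(t)=|G(t)|$ for $t>0$. If $s\le t$, then $\omega(T^s,T^t)=0$, so $\lambda$ is nondecreasing. The leaves of $T^t$ are $t$-separated, and $T^t$ is a $1$-Lipschitz image of $\Sigma_n(t+2c)$. By Lemmas~\ref{lem:transfer}(d) and~\ref{lem:stars}, $G(t)$ contains a $t$-separated set of $n$ points, and
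\begin{equation}\label{eq:length}
 \lambda(t)\le nt/2+nc.
\end{equation}

Call a subset of $G(t)$ an \emph{embedded tree} if it is homeomorphic to a finite tree. The length of a simple arc equals its Hausdorff measure. Hence an embedded tree $U$, with its induced length metric, is a finite tree with $|U|\le\lambda(t)$, and its inclusion in $G(t)$ is $1$-Lipschitz. It can be enlarged to contain any given point by adding a shortest geodesic from that point to $U$.

\medskip\noindent\textit{Claim 1.}\quad There are arbitrarily large $t$ such that every embedded tree in $G(t)$ has at most $n$ leaves.

Suppose that $G(t)$ contains an embedded tree $S$ with $\nu(S)\ge n+1$. Choose $s_0\in(0,t)$ with $\nu(S_{s_0})\ge n+1$, and let $0<2\eps<s<s_0$. Enlarge $S$ to an $\eps$-dense embedded tree $U$. Lemma~\ref{lem:loss} gives
\[
 \rho(G(t),U_{s-2\eps})\le\rho(G(t),U)+\rho(U,U_{s-2\eps})\le s.
\]
By Lemma~\ref{lem:transfer}(c), $G(t-s)\preceq U_{s-2\eps}$. Hence (T2) yields
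\[
 \lambda(t-s)\le|U_{s-2\eps}|\le\lambda(t)-(n+1)(s-2\eps)/2.
\]
Letting $\eps\to0$ and then $s\to0$ shows that $\lambda'(t)\ge(n+1)/2$ whenever this derivative exists. If the claim failed, this would hold for almost all large $t$. The increment of a nondecreasing function is at least the integral of its derivative, so this contradicts \eqref{eq:length}.

\medskip\noindent\textit{Claim 2.}\quad If $t>2nc$ is as in Claim 1, then $G(t)$ contains no simple closed curve.

Let $\{v_1,\ldots,v_n\}\subseteq G(t)$ be $t$-separated. Lemma~\ref{lem:cut} and \eqref{eq:length} give $|E_i|\le nc<t/2$ for every $i$. Hence there is $r_i\in(0,t/2)$ such that the sphere of radius $r_i$ about $v_i$ is a single point $z_i$. Let $B_i$ be the corresponding open ball. The sets $B_i\cup\{z_i\}$ are disjoint.

Suppose that $\Gamma$ is a simple closed curve. Since $\Gamma\setminus\{z_i\}$ is connected, $\Gamma$ either misses $B_i$ or lies in $B_i\cup\{z_i\}$. So it misses at least $n-1$ of the balls. Starting with $\Gamma$, add for each $i$ in turn a shortest geodesic from $v_i$ to the set already constructed. The result is a finite topological graph $H$ whose only cycle is $\Gamma$.

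If $\Gamma$ misses $B_i$, the arc in $H$ from $\Gamma$ to $v_i$ contains $z_i$. Prolong it to a leaf of $H$. It cannot return to $z_i$, so this leaf lies in $B_i$. Thus $H$ has at least $n-1$ leaves. Deleting a small open arc from the interior of an edge of $\Gamma$ leaves an embedded tree with at least $n+1$ leaves, contrary to the choice of $t$. This proves Claim 2.

\medskip
For such $t$, the space $G(t)$ is a compact real tree. Any $n+1$ of its endpoints would span a subtree with $n+1$ leaves, so it is a finite tree with at most $n$ leaves. By Lemma~\ref{lem:transfer}(c), the same is true of $\Phi(T)=G(t)_t$. Trees with fewer than $n$ leaves are fixed and $\Phi$ is injective, so $\nu(\Phi(T))=n$.
\end{proof}

\begin{lemma}\label{lem:trees-fixed}
Under \eqref{eq:IH}, $\Phi$ fixes every finite tree with $n$ leaves.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:transfer}(c) and~\ref{lem:trees-to-trees}, $\Phi$ permutes the trees with $n$ leaves and commutes with trimming them. By (T3), it preserves the length of the shortest leg.

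Suppose $n=3$, and let $T$ have legs of lengths $a\ge b\ge c$. Then $\Phi$ preserves $c$ and the diameter $a+b$. By Lemma~\ref{lem:stars}, it also preserves the largest $L$ with $\Sigma_3(L)\preceq T$. Three points of $T$ lie either in three different legs or on a segment, so this number is $\max\{b+c,(a+b)/2\}$. Hence $T$ is fixed if $b+c>(a+b)/2$. This inequality holds for $T^t$ when $t$ is large, and trimming shows that $T$ is fixed in general.

Suppose $n\ge4$. Let $S$ be a finite tree with leaves $w_1,\ldots,w_{n-1}$ and no nontrivial isometries, and fix $t>4\diam S$. For $u\in S$, write $(u_1,\ldots,u_n)=(w_1,\ldots,w_{n-1},u)$. Let $T(u)$ be $S$ with one segment of length $t/2$ attached at $u_i$ for each $i$. By (T3), the $T(u)$ are exactly the trees with $n$ leaves whose shortest leg has length $t/2$ and whose trimming by $t$ is isometric to $S$. So $\Phi$ permutes them.

The map $u\mapsto T(u)$ is continuous. It is injective, because an isometry $T(u)\to T(v)$ restricts to an isometry of $S$, which is the identity. Hence
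\[
 \Phi(T(u))=T(\varphi(u))
\]
for a homeomorphism $\varphi$ of $S$. We show that $\varphi$ is the identity.

For $u,v\in S$, we have
\begin{equation}\label{eq:perm}
 \omega(T(u),T(v))=\min_{\pi}\max_{i,j}\bigl(d(u_i,u_j)-d(v_{\pi(i)},v_{\pi(j)})\bigr),
\end{equation}
where $\pi$ ranges over the permutations of $\{1,\ldots,n\}$. Indeed, the right side is the least loss of a bijection between the leaf sets, and it is at most $\diam S$. A map $\partial T(u)\to T(v)$ of loss at most $\diam S$ has images at mutual distance greater than $t/2+\diam S$. These images lie in $n$ different attached segments, and moving them to the tips does not increase the loss. So \eqref{eq:perm} follows from \eqref{eq:equal}.

For $\pi=\mathrm{id}$, the maximum in \eqref{eq:perm} is $d(u,v)$, since the segment from $u$ to $v$ extends to a leaf. Suppose that $u$ is not a leaf and $\pi\ne\mathrm{id}$. Then the maximum is positive at $v=u$. Otherwise $u_i\mapsto u_{\pi(i)}$ would be an isometry of $\{u_1,\ldots,u_n\}$, and would extend to a nontrivial isometry of $S$. By continuity, $\omega(T(u),T(v))=d(u,v)$ for all $v$ near $u$.

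Since $\varphi$ preserves the set of leaves, the same holds at $\varphi(u)$. Thus $d(\varphi(u),\varphi(v))=d(u,v)$ whenever $u$ is not a leaf and $v$ is sufficiently close to $u$. It follows that $\varphi$ is $1$-Lipschitz along every segment, and likewise for $\varphi^{-1}$. So $\varphi$ is an isometry of $S$, and hence the identity.

Finally, let $T$ have $n$ leaves, legs of pairwise different lengths, and pairwise different distances between leaves. Such trees are dense among trees with $n$ leaves, as one sees by perturbing the leg lengths. If $a$ is the shortest leg length, then $S=T_{2a}$ has $n-1\ge3$ leaves with pairwise different distances, so it has no nontrivial isometries. For large $t$, the tree $T$ is a trimming of some $T(u)$, and is therefore fixed. The lemma follows by continuity.
\end{proof}

Lemma~\ref{lem:transfer}(b) starts the induction, so $\Phi$ fixes every finite tree. To pass to general spaces, we mark the points of a net by large bundles of short segments.

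\begin{proposition}\label{prop:dominate}
For every $X\in\cA$, one has $X\preceq\Phi(X)$.
\end{proposition}

\begin{proof}
We may assume that $X$ is not a point. Fix $\eps>0$ and an $\eps$-dense set $\{u_1,\ldots,u_k\}$ with $k\ge2$. Put $\ell_i=2^{-i}\eps$ and $Y_0=X$. Given $Y_{i-1}$, let $p_i$ be the largest size of an $\ell_i$-separated subset of $Y_{i-1}$, and put $m_i=kp_i+1$. Form $Y_i$ by attaching $m_i$ segments of length $\ell_i$ at $u_i$. Then $Y=Y_k$ belongs to $\cA$, and $D(X,Y)\le\eps$. Put $Y'=\Phi(Y)$. By Lemma~\ref{lem:transfer}(d),
\begin{equation}\label{eq:same-trees}
 T\preceq Y\iff T\preceq Y'\qquad\text{for every finite tree }T.
\end{equation}

A $2\ell_i$-separated subset of $Y$ has at most one point on each segment attached at step $i$. Its other points are within $\ell_i/2$ of $Y_{i-1}$, so they project injectively onto an $\ell_i$-separated subset of $Y_{i-1}$. The set therefore has at most $m_i+p_i$ points. By \eqref{eq:same-trees} for stars, the same bound holds for $2\ell_i$-separated subsets of $Y'$.

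For $i<j$, take a geodesic from $u_i$ to $u_j$ together with the segments attached at steps $i$ and $j$. This is a finite tree isometrically embedded in $Y$, so it has a map of loss zero into $Y'$. Let $A_{ij}$ and $A_{ji}$ be the images of the tips from steps $i$ and $j$, respectively. For all $i\ne j$, the set $A_{ij}$ is $2\ell_i$-separated and has $m_i$ points, and
\begin{equation}\label{eq:bundles}
 d(a,b)\ge d(u_i,u_j)\qquad(a\in A_{ij},\ b\in A_{ji}).
\end{equation}

Fix $i$, and let $A$ be one of the sets $A_{ij}$. For each $j\ne i$, the points of $A$ at distance at least $2\ell_i$ from $A_{ij}$ can be added to $A_{ij}$ to form a $2\ell_i$-separated set. There are thus at most $p_i$ such points. Since $m_i>kp_i$, some point $u_i'\in A$ lies within $2\ell_i\le\eps$ of every $A_{ij}$ with $j\ne i$.

By \eqref{eq:bundles}, $d(u_i',u_j')\ge d(u_i,u_j)-2\eps$. Hence $\sigma(X,Y')\le4\eps$. Since $D(Y',\Phi(X))\le\eps$, we obtain $\sigma(X,\Phi(X))\le5\eps$, and $\eps$ was arbitrary.
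\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cG$ is complete, $\Phi$ extends to a surjective isometry between the closures of $\cA$ and $\cB$. Proposition~\ref{prop:dominate}, applied to this extension and its inverse, gives $X\preceq\Phi(X)\preceq X$. By Lemma~\ref{lem:loss}(b), $\Phi(X)=X$.
\end{proof}

For the corollary we need admissibility of the Riemannian classes. This follows from the familiar conformal construction of a thin cylinder.

\begin{lemma}\label{lem:conformal}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$, let $p\in M$, and let $\ell>0$. Then $(M,g)\vee_p[0,\ell]$ is a Gromov--Hausdorff limit of metrics conformal to $g$. If $m\ge3$ and $\scal_g>0$, these metrics can be chosen with positive scalar curvature.
\end{lemma}

\begin{proof}
Write $r=d_g(p,\cdot)$ and $\eta=e^{-\ell/\eps}$, where $\eps\to0$. Suppose that smooth functions $w_\eps>0$ satisfy
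\begin{equation}\label{eq:w}
 w_\eps\le\frac{C\eps}{r+\eta}\ \text{ on }M,\qquad
 \frac{rw_\eps}{\eps}\to1\ \text{ uniformly on }\{\eta/\eps\le r\le\eps^2\},
\end{equation}
with $C$ independent of $\eps$. Fix $\kappa>0$ and put $g_\eps=(1+w_\eps^\kappa)^{2/\kappa}g$. On $\{r\ge\sqrt\eps\}$ we have $g_\eps=(1+o(1))g$. The annulus in \eqref{eq:w} is $(1+o(1))$-bi-Lipschitz to a round cylinder of radius $\eps$ and length $\eps\log(\eps^3/\eta)\to\ell$. The first bound in \eqref{eq:w}, applied along radii and along the connected spheres about $p$, shows that the two remaining regions have diameter $O(\sqrt\eps)$. Hence $(M,g_\eps)\to(M,g)\vee_p[0,\ell]$.

For the first assertion, take $w_\eps=\eps(q+\eta^2)^{-1/2}$, where $q$ is smooth, positive away from $p$, and equal to $r^2$ near $p$.

For the second, let $\mathcal L=-a\Delta+\scal_g$ with $a=4(m-1)/(m-2)$. Let $G>0$ be its Green function with pole $p$, normalized by $r^{m-2}G\to1$ at $p$ \cite{LP}. Choose a concave nondecreasing function $\psi$, smooth on $(0,\infty)$, which equals $\sqrt s$ for $s\le1$ and is constant for $s\ge2$. Put
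\[
 \kappa=(m-2)/2,\qquad \chi(s)=(\eps/\eta)^\kappa\psi(\eta^{m-2}s),\qquad w_\eps^\kappa=\chi(G).
\]
Then $w_\eps$ is constant near $p$, is smooth on $M$, and satisfies \eqref{eq:w}. Since $\chi$ is concave with $\chi(0)=0$,
\[
 \mathcal L(1+\chi(G))=\scal_g-a\chi''(G)|\nabla G|^2+\scal_g\bigl(\chi(G)-G\chi'(G)\bigr)\ge\scal_g>0.
\]
Thus $g_\eps=(1+\chi(G))^{4/(m-2)}g$ has positive scalar curvature.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each class in the statement is invariant under rescaling, so its closure contains the point. The Riemannian classes are therefore admissible by Lemma~\ref{lem:conformal}. Attaching a segment preserves geodesic spaces, real trees and CAT(0) spaces, so these classes are admissible too. Theorem~\ref{thm:main} gives (iv).

In (i)--(iii), isometric spaces must coincide as subsets of $\cG$. So some $(M,g)$ in the first is isometric, as a metric space, to some $(N,g')$ in the second. By the Myers--Steenrod theorem \cite{MS}, this isometry is a diffeomorphism carrying $g$ to $g'$. The converse implications are immediate.
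\end{proof}

\section{Proof of the Universality Theorem}\label{sec:universal}

The idea of labelling nested partitions by three-colored cycles, whose lengths are products of distinct primes, is taken from \cite[Section~3]{FukanoBounded}. We realize these cycles in a Banach space in such a way that the divisibility obstruction survives passage to the convex hull.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $X$ be compact. After rescaling, assume $\diam X\le1$. Choose finite partitions $\mathcal P_0=\{X\},\mathcal P_1,\ldots$, each refining the previous one, such that the members of $\mathcal P_n$ have diameter at most $2^{-n}$. Assign distinct primes $p(n,A)$ to the pairs $(n,A)$ with $A\in\mathcal P_n$, with $p(0,X)=3$.

Let $\Omega$ be the set of sequences $u=(A_n,r_n)_{n\ge0}$ with
\[
 A_n\in\mathcal P_n,\qquad A_{n+1}\subseteq A_n,\qquad r_n\in\mathbb Z/p(n,A_n)\mathbb Z.
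\]
Let $\pi(u)$ be the point of $\bigcap_n\overline{A_n}$, and let $\theta:\Omega\to\Omega$ add $1$ to every $r_n$. Put $L=100$. If $u,v$ first differ at index $j$, set $\delta(u,v)=L$ for $j=0$ and $\delta(u,v)=10\cdot2^{-j}$ for $j\ge1$. Then $(\Omega,\delta)$ is a compact ultrametric space, $\pi$ is continuous, and $\theta$ is an isometry with $\pi\theta=\pi$ and $\delta(u,\theta u)=L$.

For a Borel probability measure $\mu$ on $\Omega$, write $\delta(\mu,e)=\int\delta(u,e)\,d\mu(u)$. Points are identified with Dirac measures. For $x\in X$, define $F_x(\mu)\in C(\Omega)$ by
\[
 F_x(\mu)(e)=\Bigl(1+\frac{d(x,\pi e)}L\Bigr)\bigl(\delta(\mu,\theta e)-\delta(\mu,e)\bigr).
\]
The map $F_x$ is affine, and by equicontinuity it is continuous from the weak topology to the supremum norm. Its image $K_x$ is therefore compact and convex. Since $\|F_x(\mu)-F_y(\mu)\|\le d(x,y)$, we have $\dGH(K_x,K_y)\le d(x,y)$. The definition also gives
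\begin{equation}\label{eq:F}
 \|F_x(\mu)-F_x(u)\|\le3\delta(\mu,u),\qquad
 \|F_x(u)-F_x(\theta u)\|\ge2L+2d(x,\pi u),
\end{equation}
where the second inequality follows by evaluating at $e=u$.

Suppose that a correspondence $R\subseteq K_x\times K_y$ has $\dis R<2d(x,y)$. Choose $u=(A_n,r_n)\in\Omega$ with $y\in A_n$ for all $n$, and choose $k$ with $15\cdot2^{-k}<2d(x,y)-\dis R$. Put $N=\prod_{n\le k}p(n,A_n)$ and $u_i=\theta^iu$ for $0\le i<N$, and read indices modulo $N$. Then $\delta(\theta u_i,u_{i+1})\le5\cdot2^{-k}$. Since $p(0,X)=3$ divides $N$, we also have $\delta(\theta^{-1}u_i,u_{i+2})\le5$. Choose $\mu_i$ with $(F_x(u_i),F_y(\mu_i))\in R$. By \eqref{eq:F},
\begin{equation}\label{eq:far}
 \|F_y(\mu_i)-F_y(\mu_{i+1})\|>2L,\qquad \|F_y(\mu_i)-F_y(\mu_{i+2})\|>L.
\end{equation}

Let the first norm be attained at $e_i$, and put $h_i=d(y,\pi e_i)$. For a suitable labelling $\{a_i,b_i\}=\{e_i,\theta e_i\}$,
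\begin{align*}
 2L&<\Bigl(1+\frac{h_i}L\Bigr)\bigl(\delta(\mu_i,b_i)-\delta(\mu_i,a_i)+\delta(\mu_{i+1},a_i)-\delta(\mu_{i+1},b_i)\bigr)\\
 &\le2L+2h_i-\delta(\mu_i,a_i)-\delta(\mu_{i+1},b_i).
\end{align*}
Thus $h=\max_ih_i$ lies in $(0,1]$, and for every $i$,
\begin{equation}\label{eq:near}
 \delta(\mu_i,a_i)\le2h,\qquad\delta(\mu_{i+1},b_i)\le2h,\qquad\delta(b_i,a_{i+1})\le4h.
\end{equation}

Write $b_i=\theta^{s_i}a_i$ with $s_i=\pm1$. If $s_{i+1}=-s_i$, then $\delta(a_i,b_{i+1})=\delta(b_i,a_{i+1})\le4$. In that case \eqref{eq:F} and \eqref{eq:near} give $\|F_y(\mu_i)-F_y(\mu_{i+2})\|\le3(2+4+2)<L$, contrary to \eqref{eq:far}. So all $s_i$ have a common value $s$, and $\delta(\theta^sa_i,a_{i+1})\le4h$ for all $i$. Since $\delta$ is a $\theta$-invariant ultrametric,
\begin{equation}\label{eq:period}
 \delta(\theta^Na_i,a_i)\le4h\qquad\text{for every }i.
\end{equation}

Take $i$ with $h_i=h$, and write $a_i=(B_n,r_n')$. Since $d(y,\pi a_i)=h>0$, there is a least $j\ge1$ with $B_j\ne A_j$, and $h\le2^{1-j}$. The prime $p(j,B_j)$ does not divide $N$. Hence $\delta(\theta^Na_i,a_i)\ge10\cdot2^{-j}>4h$, contradicting \eqref{eq:period}. We conclude that $\dGH(K_x,K_y)=d(x,y)$.

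Each $K_x$ is a Hausdorff limit of convex hulls of finite sets. These hulls are contractible compact ANRs with geodesic metrics. By Theorem~\ref{thm:FO}, $K_x$ lies in the closure of $\cR(M)$ whenever $\dim M\ge3$.
\end{proof}

These results do not settle the problem, posed in \cite{FukanoBounded}, of characterizing the unbounded subspaces of $\M$. They also leave open whether the bounded characterization of that paper holds with geodesic representatives.

\begin{problem}
Does every bounded subspace of $\M$ embed isometrically into $\cG$?
\end{problem}

\end{document}
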